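\documentclass[a4paper, 10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper, left=3.5cm, right=3.5cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
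\newcommand{\bL}{\mathbb{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}

\title{Opposite weights in simple Lie rings\\ of finite Morley rank\\[2pt]
\Large (A short proof in rank $4$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Deloro and Tindzogho Ntsiri showed that a simple Lie ring of finite Morley rank is a Lie algebra of Chevalley type in characteristic $0$, and cannot have rank $4$ in characteristic $\neq 2, 3$. We give a short proof, which replaces the analysis of Borel subrings by the construction of a pair of opposite weights.
\end{abstract}

\begin{center}
\S~\ref{S:introduction}.~Introduction
\quad---\quad
\S~\ref{S:general}.~Generalities
\quad---\quad
\S~\ref{S:proofs}.~Proofs
\quad---\quad
\S~\ref{S:questions}.~Questions
\end{center}

\section{Introduction}\label{S:introduction}

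Here is the result to be proved; its background comes next.

\begin{theorem*}[Deloro and Tindzogho Ntsiri \cite{DT24}]
For a simple Lie ring $\fg$ of finite Morley rank, the following hold.
\begin{itemize}
\item
In characteristic $0$, $\fg$ is a finite-dimensional simple Lie algebra over a definable, algebraically closed field, hence of one of the Chevalley types $A_n, \dots, G_2$.
\item
In characteristic other than $2$ and $3$, the Morley rank of $\fg$ is not $4$.
\end{itemize}
\end{theorem*}

The first statement goes back to Zilber and is the easy one. Our contribution is the proof of the second.

\subsection{Abstract Lie rings}

By a \emph{Lie ring} we mean an abelian group with an alternating, bi-additive bracket satisfying the Jacobi identity. It is \emph{simple} if it is non-abelian and its only ideals are $0$ and itself. A simple Lie ring is a vector space over $\bQ$ or some $\bF_p$, which defines its \emph{characteristic}. No other scalars are given, so root space decompositions are not available at the outset.

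\subsection{Lie rings in model theory}

\paragraph{Earlier work.}
Morley rank assigns a dimension to definable sets; see \cite{BN94}. By analogy with the Cherlin--Zilber conjecture, an infinite simple Lie ring of finite Morley rank and large enough characteristic is expected to be a Lie algebra over an algebraically closed field. In characteristic $0$ this was announced by Zilber in 1982; see \cite[\S~3.0]{DT24} for the history, and also \cite{Nes89}. In characteristic $p > 3$, Rosengarten \cite{Ros91} treated ranks up to $3$.

Rank $4$ is settled in \cite{DT24} by local analysis. That proof classifies rings of rank $2$ and proves a form of Lie's theorem for them. It then excludes decompositions into eigenspaces, excludes nilpotent Borel subrings, constructs a Borel subring of rank $3$, and determines its structure before reaching a contradiction. Lie's theorem was later generalised in \cite{DT25}, and Invitti \cite{Inv26} carried the methods of \cite{DT24} to finite-dimensional theories. We know of no other approach to rank $4$.

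\paragraph{Our proof.}
We take a connected subring $\fc$ minimal among those acting non-nilpotently on $\fg$. Its non-trivial composition factors in $\fg$ are additive groups of fields. Simplicity forces two of them to carry opposite weights. These two are distinct, because a field of finite Morley rank has no definable automorphism of order $2$. So far the rank is arbitrary. In rank $4$ we obtain an element whose generalised eigenspaces for $-1$, $0$, $1$ are all non-zero, and there is no place for the one remaining dimension.

\paragraph{What is quoted, and what is borrowed.}
In positive characteristic we use only Facts~\ref{f:groups}--\ref{f:Rosengarten} below: basic properties of rank, Macintyre's theorem, and Rosengarten's theorem on abelian subrings. All three are also quoted without proof in \cite{DT24}. No result proved in \cite{DT24}, \cite{DT25} or \cite{Inv26} is used.

Several ideas are not ours. Fitting decompositions and centroids are classical \cite{Jac62}, and Proposition~\ref{p:transitive} is the familiar transitivity of simple graded Lie algebras. Lemma~\ref{l:field} is a form of Zilber's field theorem, and Lemma~\ref{l:one} is `linearising in dimension $1$' from \cite[Corollary~1]{DT24}; both are proved below. Computing brackets modulo $[\fc, \fg]$ is a device of Rosengarten's, reproduced in \cite[Lemma~3]{DT24}. The use of elements with integer eigenvalues, and the bracket computation which ends our proof, come from \cite[Proposition~4.2]{DT24}. What we believe to be new is Theorem~\ref{t:weights}, and the fact that it makes local analysis unnecessary.

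\section{Notation, facts, lemmas}\label{S:general}

We fix notation (\S~\ref{s:notation}), state the quoted results (\S~\ref{s:facts}), and prove four lemmas (\S~\ref{s:lemmas}).

\subsection{Notation}\label{s:notation}

\begin{itemize}
\item
We work in a structure of finite Morley rank, possibly richer than the Lie ring. Definable means interpretable with parameters, and $\dim$ is Morley rank. \emph{Connected} always means definable and connected.
\item
The sign $\leq$ denotes additive subgroups. We write $[A, B]$ for the subgroup generated by the brackets $[a, b]$ with $a \in A$ and $b \in B$, and $\fh' = [\fh, \fh]$.
\item
A \emph{module} is a connected abelian group with a definable Lie ring action. A \emph{submodule} is a connected invariant subgroup. Irreducibility and composition series refer to submodules in this sense. A module is \emph{trivial} if the action is zero.
\item
For $\fg$ a connected Lie ring of dimension $n$, $x \in \fg$ and $k$ an integer, put:
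\[\fg_k(x) = \bigl(\ker (\ad_x - k)^n\bigr)^\circ \quad\text{and}\quad V(x) = \ad_x^n(\fg).\]
In characteristic $p$, the index $k$ is read modulo $p$.
\end{itemize}

\subsection{Facts from the theory of finite Morley rank}\label{s:facts}

The first fact is used without mention.

\begin{fact}[{\cite[Chapters~4 and~5]{BN94}}]\label{f:groups}
A definable group $A$ has a connected component $A^\circ$, of finite index. Dimension is additive in definable exact sequences, and vanishes exactly on finite groups. Definable homomorphic images and extensions of connected groups are connected. A proper definable subgroup of a connected group has smaller dimension. In an abelian group, any sum of connected subgroups is a finite subsum, and is connected.
\end{fact}

It follows that modules have composition series, and that a connected group is not a finite union of proper definable subgroups. In a definable Lie ring $\fh$, the group $[A, B]$ is connected whenever $B$ is. So $\fh^\circ$ is an ideal of $\fh$, and infinite simple Lie rings are connected.

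\begin{fact}[Macintyre \cite{Mac71}]\label{f:Macintyre}
An infinite field of finite Morley rank is algebraically closed.
\end{fact}

Such a field has no definable automorphism of order $2$: the fixed field would be infinite and definable, yet have a quadratic extension.

\begin{fact}[{Rosengarten \cite[Theorem~4.1.1]{Ros91}; see \cite[Fact~1]{DT24}}]\label{f:Rosengarten}
In characteristic $p > 3$, every infinite Lie ring of finite Morley rank has a non-zero, connected, abelian subring.
\end{fact}

\subsection{General lemmas}\label{s:lemmas}

We begin with Fitting's lemma and its usual consequences.

\begin{lemma}\label{l:Fitting}
Let $\varphi$ be a definable endomorphism of a connected abelian group $U$. For $n \geq \dim U$, the groups $\varphi^n(U)$ and $(\ker \varphi^n)^\circ$ do not depend on $n$, and their sum is $U$. Moreover $\varphi$ maps $\varphi^n(U)$ onto itself with finite kernel.
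\end{lemma}
\begin{proof}
The connected groups $\varphi^n(U)$ decrease, losing dimension at each step until they become constant. The groups $(\ker \varphi^n)^\circ$ increase and have the complementary dimensions. For $n \geq \dim U$, the maps $\varphi$ and $\varphi^n$ send $\varphi^n(U)$ onto itself, so they have finite kernels there. Hence $\varphi^n(U) + (\ker \varphi^n)^\circ$ has the dimension of $U$.
\end{proof}

\begin{lemma}\label{l:eigen}
Let $\fg$ be a connected Lie ring of characteristic $p > 0$ and $x \in \fg$. Write $\fg_k = \fg_k(x)$ and $V = V(x)$.
\begin{enumerate}[(i)]
\item\label{i:grading}
The sum of the $\fg_k$ for $k \in \bF_p$ is direct, $\ad_x$ is bijective on $\fg_k$ for $k \neq 0$, and $[\fg_k, \fg_\ell] \leq \fg_{k + \ell}$.
\item\label{i:V}
$\fg = \fg_0 + V$ and $[\fg_0, V] \leq V$.
\item\label{i:cover}
Let $W \leq U \leq \fg$ be connected and $\ad_x$-invariant. If $\ad_x$ acts on $U/W$ as the integer $k$, then $U = (U \cap \fg_k)^\circ + W$. If it acts surjectively on $U/W$, then $U \leq V + W$.
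\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta = \ad_x$ and $n = \dim \fg$.
\begin{enumerate}[(i)]
\item
The first two claims hold because the polynomials $(t - k)^n \in \bF_p[t]$ are pairwise coprime. For $y \in \fg_k$ and $z \in \fg_\ell$, Leibniz's rule gives:
\[(\delta - k - \ell)^{2n} [y, z] = \sum_{j} \binom{2n}{j} \bigl[(\delta - k)^j y, (\delta - \ell)^{2n - j} z\bigr] = 0.\]
Since $[\fg_k, \fg_\ell]$ is connected, it lies in $\fg_{k + \ell}$ by Lemma~\ref{l:Fitting}.
\item
Lemma~\ref{l:Fitting} gives $\fg = \fg_0 + V$ and $V = \delta^{2n}(\fg)$. For $y \in \fg_0$ and $z \in \fg$, iterating the identity $[y, \delta z] = \delta [y, z] - [\delta y, z]$ gives:
\[[y, \delta^{2n} z] = \sum_{j < n} (-1)^j \binom{2n}{j} \delta^{2n - j} [\delta^j y, z] \in V.\]
\item
In the first case apply Lemma~\ref{l:Fitting} to $\delta - k$ on $U$. In the second, $U = \delta^n(U) + W$.
\qedhere
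\end{enumerate}
\end{proof}

The next lemma provides fields.

\begin{lemma}\label{l:field}
Let $\fh$ be a connected Lie ring and $X$ a non-trivial, irreducible $\fh$-module with $\fh' X = 0$. Let $\alpha\colon \fh \to \End(X)$ be the action. Then the unital ring $\bK$ generated by $\alpha(\fh)$ is a definable field acting definably, and $X$ is a $\bK$-line.
\end{lemma}
\begin{proof}
The ring $\bK$ is commutative. By irreducibility each non-zero $r \in \bK$ is surjective, so $\ker r$ is finite and $\fh$-invariant. For $v \in \ker r$ the group $\fh v$ is finite and connected; hence $\fh$ kills $\ker r$.

Fix a non-zero $a \in \alpha(\fh)$. Taking $r = a^2$ we find $\ker a^2 = \ker a$. As $a$ is surjective, this forces $\ker a = 0$. Since $a$ kills every $\ker r$ as above, all non-zero elements of $\bK$ are bijective.

For any $v \neq 0$, the sum $\sum_{r \in \bK} r \alpha(\fh) v$ is a non-zero submodule, so it equals $X$. Thus $r \mapsto rv$ is a bijection $\bK \to X$ for every $v \neq 0$, and $\bK$ is a field. The sum reduces to finitely many terms, so $\bK = r_1 \alpha(\fh) + \dots + r_m \alpha(\fh)$ for some $r_i \in \bK$. This defines $\bK$, with its action, as a quotient of $\fh^m$.
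\end{proof}

We call $\alpha\colon \fh \to \bK$ the \emph{weight} of $X$. It is a non-zero, definable, additive map.

\begin{lemma}\label{l:one}
Let $\fh$ be a connected Lie ring of characteristic $p > 3$ and $X$ an $\fh$-module with $\dim X = 1$. Then $\fh' X = 0$, and every element of $\fh$ acts on $X$ either as $0$ or bijectively.
\end{lemma}
\begin{proof}
We may assume that $\fh$ is non-zero and acts faithfully. Let $v \in X \setminus \{0\}$. If the subring $\{y \in \fh: yv = 0\}$ is infinite, then it has a non-zero, connected, abelian subring $\fa$ by Fact~\ref{f:Rosengarten}. By Lemma~\ref{l:field} the non-zero elements of $\fa$ act bijectively, a contradiction. So $y \mapsto yv$ has finite kernel, and $\dim \fh = 1$. By Fact~\ref{f:Rosengarten}, $\fh$ is abelian, and Lemma~\ref{l:field} applies to $\fh$.
\end{proof}

\section{The proofs}\label{S:proofs}

The main theorem is the conjunction of Theorem~\ref{t:0} (\S~\ref{s:0}) and Theorem~\ref{t:4} (\S~\ref{s:4}). The opposite weights are constructed in \S~\ref{s:weights}.

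\setcounter{subsection}{-1}
\subsection{Characteristic 0}\label{s:0}

\setcounter{theorem}{-1}
\begin{theorem}\label{t:0}
A simple Lie ring $\fg$ of finite Morley rank and characteristic $0$ is a finite-dimensional simple Lie algebra of Chevalley type over a definable, algebraically closed field.
\end{theorem}
\begin{proof}
Let $\bK$ be the centroid of $\fg$, that is, the ring of additive maps $\gamma\colon \fg \to \fg$ with $\gamma [x, y] = [\gamma x, y] = [x, \gamma y]$ for all $x, y$. Kernels and images of such maps are ideals, so $\bK$ is a division ring. It is commutative, since $\fg = \fg'$ and $\gamma_1 \gamma_2 [x, y] = [\gamma_1 x, \gamma_2 y] = \gamma_2 \gamma_1 [x, y]$.

Fix $v \neq 0$. Let $r$ range over all products, possibly empty, of maps $\ad_x$. The sum of the connected groups $r[\fg, v]$ is a non-zero ideal. Hence $\fg = r_1[\fg, v] + \dots + r_m[\fg, v]$ for some such products $r_i$. For $w \in \fg$ let:
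\[R_w = \Bigl\{\Bigl(\sum_i r_i[x_i, v], \sum_i r_i[x_i, w]\Bigr): x_1, \dots, x_m \in \fg\Bigr\}.\]
The graph of any $\gamma \in \bK$ is $R_{\gamma v}$. The condition that $R_w$ be the graph of an element of $\bK$ sending $v$ to $w$ is first-order in $w$. So $\bK$ and its action are definable.

Now $\bK$ contains $\bQ$, so it is algebraically closed by Fact~\ref{f:Macintyre}. The linear dimension $d$ of $\fg$ over $\bK$ is finite, with $\dim \fg = d \cdot \dim \bK$. Finally, every finite-dimensional simple Lie algebra over an algebraically closed field of characteristic $0$ is the Chevalley algebra of an irreducible root system \cite[\S\S~11, 14, 25]{Hum72}.
\end{proof}

\subsection{Opposite weights}\label{s:weights}

\begin{theorem}\label{t:weights}
Let $\fg$ be an infinite simple Lie ring of finite Morley rank and characteristic $p > 3$.
\begin{enumerate}[(i)]
\item
There is an infinite definable field $\bK$ with $2 \dim \bK < \dim \fg$.
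\item
If $\dim \fg \leq 4$, then there is $h \in \fg$ with $h \in \fg_0(h)$ and $[\fg_1(h), \fg_{-1}(h)] \neq 0$.
\end{enumerate}
\end{theorem}

We first find a substitute for a Cartan subring (Proposition~\ref{p:c}), then a substitute for the sum of the root spaces (Proposition~\ref{p:V}), and last a pair of opposite weights (Proposition~\ref{p:opposite}).

Call a subring $\fh$ \emph{nil} if the series $\fg \geq [\fh, \fg] \geq [\fh, [\fh, \fg]] \geq \cdots$ reaches $0$. The subring $0$ is nil and $\fg$ is not. Let $\fc$ be a connected, non-nil subring of least dimension. Fix a composition series $0 = G_0 < \dots < G_r = \fg$ of $\fg$ as a $\fc$-module. Since $\fc$ is not nil, at least one factor is non-trivial.

\begin{proposition}\label{p:c}
The subring $\fc'$ acts trivially on every irreducible subquotient of the $\fc$-module $\fg$. Moreover $\fc \leq \fg_0(x)$ for all $x \in \fc$.
\end{proposition}
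\begin{proof}
Let $\fu$ be a proper connected subring of $\fc$ of greatest dimension. It is nil, so the series of connected groups $\fc \geq [\fu, \fc] \geq [\fu, [\fu, \fc]] \geq \cdots$ reaches $0$. Its last term not contained in $\fu$ normalises $\fu$. Hence $N_\fc(\fu)/\fu$ is infinite, and by Fact~\ref{f:Rosengarten} it has a non-zero, connected, abelian subring. The preimage of the latter is a connected subring larger than $\fu$, so it is $\fc$. Thus $\fc' \leq \fu$, and $\fc'$ is nil. If $X$ is an irreducible subquotient, then $\fc' X$ is a proper submodule of $X$, so $\fc' X = 0$.

Let $x \in \fc$ and $\fd = (\fc \cap \fg_0(x))^\circ$, a subring by Lemma~\ref{l:eigen}\ref{i:grading}. Since $\ad_x$ kills $\fc/\fc'$, Lemma~\ref{l:eigen}\ref{i:cover} gives $\fc = \fd + \fc'$. So on a non-trivial factor $X = G_i/G_{i-1}$ we have $\fd X = \fc X = X$. Therefore $\fd$ is not nil, and $\fd = \fc$ by minimality.
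\end{proof}

In particular, Lemma~\ref{l:field} applies to every non-trivial irreducible subquotient of $\fg$.

\begin{proposition}\label{p:V}
There is a $\fc$-submodule $V < \fg$ with no trivial composition factor, such that $[V, V] \not\leq [\fc, \fg]$.
\end{proposition}
\begin{proof}
Choose $x \in \fc$ outside the kernels of the finitely many weights of the non-trivial factors $G_i/G_{i-1}$. Then $\ad_x$ is bijective on each of these factors, so $V = V(x)$ is non-zero. Since $0 \neq \fc \leq \fg_0(x)$, the group $V$ is proper, and it is a $\fc$-submodule by Lemma~\ref{l:eigen}\ref{i:V}. The map $\ad_x$ has finite kernel on $V$, so it sends each submodule of $V$ onto itself. Hence no composition factor of $V$ is trivial, and $V \leq [\fc, \fg]$.

Let $I = V + [V, V]$. By Lemma~\ref{l:eigen}\ref{i:V} and the Jacobi identity, $[\fg_0(x), I] \leq I$. Also $[V, I] \leq [V, \fg_0(x) + V] \leq I$. So $I$ is a non-zero ideal, and $V + [V, V] = \fg$.

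It therefore suffices to show that $[\fc, \fg] < \fg$. Let $i$ be least with $G_i + V = \fg$; then $i \geq 1$. If $G_i/G_{i-1}$ were non-trivial, then Lemma~\ref{l:eigen}\ref{i:cover} would give $G_i \leq G_{i-1} + V$, against the choice of $i$. So this factor is trivial, and:
\[[\fc, \fg] = [\fc, G_i] + [\fc, V] \leq G_{i-1} + V < \fg.\qedhere\]
\end{proof}

For $v, w \in V$, let $\langle v, w\rangle$ be the class of $[v, w]$ in $\fg/[\fc, \fg]$. This pairing is definable, bi-additive and non-zero. By the Jacobi identity,
\begin{equation}\label{e:invariant}
\langle [a, v], w\rangle = - \langle v, [a, w]\rangle \qquad \text{for all } a \in \fc.
\end{equation}
Take a composition series $0 = V_0 < \dots < V_s = V$. Let $i$ be least with $\langle V_i, V\rangle \neq 0$, and then let $j$ be least with $\langle V_i, V_j\rangle \neq 0$. We obtain a non-zero pairing between $X = V_i/V_{i-1}$ and $Y = V_j/V_{j-1}$. Let $\alpha\colon \fc \to \bK$ and $\beta\colon \fc \to \bL$ be the weights of $X$ and $Y$.

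\begin{proposition}\label{p:opposite}
There is a definable field isomorphism $\sigma\colon \bK \to \bL$ such that $\sigma \circ \alpha = - \beta$. Moreover $i \neq j$.
\end{proposition}
\begin{proof}
The group $\{w \in Y: \langle X, w\rangle = 0\}$ is proper in $Y$, and $\fc$-invariant by~\eqref{e:invariant}. It is thus a proper subspace of the $\bL$-line $Y$, hence zero. So for $\lambda \in \bK$ there is at most one $\sigma(\lambda) \in \bL$ with:
\[\langle \lambda v, w\rangle = \langle v, \sigma(\lambda) w\rangle \qquad \text{for all } v \in X,\ w \in Y.\]
The $\lambda$ for which it exists form a unital subring, on which $\sigma$ is a definable ring morphism. By~\eqref{e:invariant}, this subring contains $\alpha(\fc)$, and $\sigma \circ \alpha = -\beta$. Since $\alpha(\fc)$ and $\beta(\fc)$ generate the rings $\bK$ and $\bL$, the map $\sigma$ is everywhere defined and surjective. So it is an isomorphism.

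If $i = j$, then $\bK = \bL$ and $\alpha = \beta$, so $\sigma$ negates a generating set of $\bK$. As $p \neq 2$, it is a definable automorphism of order $2$. This contradicts Fact~\ref{f:Macintyre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weights}]
By Proposition~\ref{p:opposite},
\[2 \dim \bK = \dim X + \dim Y \leq \dim V < \dim \fg.\]
If $\dim \fg \leq 4$, then $\dim \bK = 1$, so the non-zero connected group $\alpha(\fc)$ is all of $\bK$. Choose $h \in \fc$ with $\alpha(h) = 1$; then $\beta(h) = -1$. By Lemma~\ref{l:eigen}\ref{i:cover}, every element of $X$ has a representative in $\fg_1(h)$, and every element of $Y$ has one in $\fg_{-1}(h)$. As $\langle X, Y\rangle \neq 0$, we get $[\fg_1(h), \fg_{-1}(h)] \neq 0$. Finally $h \in \fg_0(h)$ by Proposition~\ref{p:c}.
\end{proof}

\subsection{Dimension 4}\label{s:4}

\begin{theorem}\label{t:4}
In characteristic other than $2$ and $3$, no Lie ring of Morley rank $4$ is simple.
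\end{theorem}

\paragraph{The main idea.}
Three dimensions are taken by $\fg_{-1}$, $\fg_0$ and $\fg_1$. If the fourth does not interact with them, their sum is an ideal. If it does, then bracketing with one element of $\fg_{-1}$ links all four in a single string, and one application of the Jacobi identity rules this out.

\paragraph{Setting up.}
Let $\fg$ be a counterexample. In characteristic $0$, Theorem~\ref{t:0} gives a simple Lie algebra of linear dimension dividing $4$, whereas the possible dimensions are $3$ and certain integers $\geq 8$. So the characteristic is a prime $p > 3$.

Take $h$ as in Theorem~\ref{t:weights} and write $\fg_k = \fg_k(h)$. Then $h \neq 0$, and $\fg_{-1}$, $\fg_0$, $\fg_1$ are non-zero. The indices $-2, \dots, 2$ are distinct modulo $p$. We use Lemma~\ref{l:eigen}\ref{i:grading} freely.

\begin{proposition}\label{p:grading}
After possibly replacing $h$ by $-h$, we have $\fg = \fg_{-1} \oplus \fb$, where $\dim \fg_{-1} = 1$ and $\fb = \fg_0 \oplus \fg_1 \oplus \fg_2$ is a subring. Also $\fg_{-2} = \fg_3 = 0$.
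\end{proposition}
\begin{proof}
Suppose that $\fs = \fg_{-2} + \dots + \fg_2$ is proper. Then $\fg_{\pm 2} = 0$, and $\fg_{-1}$, $\fg_0$, $\fg_1$ have dimension $1$ each. So $\fs$ is a subring of dimension $3$. Since $[\fg_1, \fg_{-1}] = \fg_0$ and $[h, \fg_{\pm 1}] = \fg_{\pm 1}$, we have $\fs = \fs'$. By Lemma~\ref{l:one}, $\fs$ acts trivially on $\fg/\fs$. Thus $\fs$ is an ideal, a contradiction.

Hence $\fs = \fg$. Replacing $h$ by $-h$ exchanges $\fg_k$ and $\fg_{-k}$, so we may assume that the fourth dimension lies in $\fg_0$, $\fg_1$ or $\fg_2$. Then $\dim \fg_{-1} = 1$, and $\fg_k = 0$ unless $k \in \{-1, 0, 1, 2\}$ modulo $p$. In particular $\fg_{-2} = \fg_3 = 0$, and $[\fg_1, \fg_2] = 0$.

It remains to check that $[\fg_2, \fg_2] = 0$. If $p > 5$, then $\fg_4 = 0$. If $p = 5$, then $[\fg_2, \fg_2]$ is a connected subgroup of $\fg_{-1}$, and it commutes with $\fg_1$ because $\fg_2$ does. Since $[\fg_1, \fg_{-1}] \neq 0$, it is proper in $\fg_{-1}$, hence zero.
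\end{proof}

\begin{proposition}\label{p:transitive}
No non-zero element of $\fb$ centralises $\fg_{-1}$.
\end{proposition}
\begin{proof}
Let $U_0 = C_\fb(\fg_{-1})$ and $U_{m+1} = U_m + [\fb, U_m]$; these are subgroups of $\fb$. We show by induction that $[\fg_{-1}, U_m] \leq U_m$. This is clear for $m = 0$. If it holds for $m$, then $[\fg, U_m] \leq U_{m+1}$. So for $f \in \fg_{-1}$, $b \in \fb$ and $u \in U_m$:
\[[f, [b, u]] = [[f, b], u] + [b, [f, u]] \in U_{m+1},\]
as required. Thus $\bigcup_m U_m$ is an ideal of $\fg$ contained in $\fb$, and it is zero.
\end{proof}

\begin{proposition}\label{p:injective}
For non-zero $f \in \fg_{-1}$ and $k = 0, 1, 2$, the map $\ad_f\colon \fg_k \to \fg_{k-1}$ is injective.
\end{proposition}
\begin{proof}
We use induction on $k$. Let $z \in \fg_k$ satisfy $[f, z] = 0$. By Proposition~\ref{p:transitive} it is enough to show that $z$ centralises $\fg_{-1}$. For $k = 0$ this is Lemma~\ref{l:one}, applied to the action of $\fg_0$ on $\fg_{-1}$. Let $k > 0$ and $f' \in \fg_{-1}$. Since $[f, f'] \in \fg_{-2} = 0$, we have $[f, [f', z]] = [f', [f, z]] = 0$. As $[f', z] \in \fg_{k-1}$, induction gives $[f', z] = 0$.
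\end{proof}

\paragraph{The final contradiction.}
Fix a non-zero $f \in \fg_{-1}$. By Proposition~\ref{p:injective},
\[\dim \fg_2 \leq \dim \fg_1 \leq \dim \fg_0 \leq \dim \fg_{-1} = 1.\]
These four numbers add up to $4$, so all equal $1$, and the three maps $\ad_f$ are bijective. Hence there is $y \in \fg_2$ with $[f, [f, y]] = h$. Now $[[f, y], y] \in \fg_3 = 0$, so:
\[0 = \bigl[f, [[f, y], y]\bigr] = [h, y] + \bigl[[f, y], [f, y]\bigr] = [h, y].\]
But $\ad_h$ is injective on $\fg_2$. Therefore $y = 0$ and $h = 0$, which is absurd. This proves Theorem~\ref{t:4}.\qed

\begin{remark}
Rosengarten's identification in dimension $3$ follows too. There Theorem~\ref{t:weights} gives $\fg = \fg_{-1} \oplus \fg_0 \oplus \fg_1$, and Propositions~\ref{p:transitive} and~\ref{p:injective} hold with the same proofs. By Lemmas~\ref{l:field} and~\ref{l:one}, $\fg_0$ acts faithfully on $\fg_{-1}$ as a definable field $\bK$. For $\lambda \in \bK$ let $f_\lambda = \lambda f$, let $h_\lambda \in \fg_0$ act on $\fg_{-1}$ as $-\lambda$, and define $e_\lambda \in \fg_1$ by $[e_\lambda, f] = h_\lambda$. Applying the injective map $\ad_f$ to both sides, one checks first $[e_\lambda, f_\mu] = h_{\lambda\mu}$, and then $[h_\lambda, e_\mu] = e_{\lambda\mu}$. So $\fg \simeq \fsl_2(\bK)$.
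\end{remark}

\section{Appendix: questions}\label{S:questions}

The proof of Theorem~\ref{t:0} shows, in any characteristic, that the centroid of an infinite simple Lie ring of finite Morley rank is a definable field. The conjecture recalled in the introduction amounts to this field being infinite.

\begin{question}
Does the field of Theorem~\ref{t:weights} embed into the centroid of $\fg$?
\end{question}

In rank $5$, Theorem~\ref{t:weights} leaves the two cases $\dim \bK = 1$ and $\dim \bK = 2$. The first occurs in characteristic $5$, for the Witt algebra.

\begin{question}
In characteristic $p > 3$, is the Witt algebra with $p = 5$ the only simple Lie ring of Morley rank $5$?
\end{question}

\end{document}
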